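\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\def\P{\mathbf P}
\def\Q{\mathcal Q}
\def\V{\mathcal V}
\def\er{\mathbb R}
\def\eps{\varepsilon}
\def\setsep{;\ }
\def\dist{\operatorname{dist}}
\def\Max{\operatorname{Max}}
\def\wT{\widehat T}
\def\eT{T^{\mathrm e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On $\sigma$-Cone Supported Sets and G\^ateaux Differentiability \\ in Nonseparable Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
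We prove that on a Banach space with weak$^*$ fragmentable dual ball, in particular on any G\^ateaux smooth space, monotone operators are single-valued and continuous convex functions are G\^ateaux differentiable outside a $\sigma$-cone supported set. By means of elementary submodels we obtain a converse: the dual ball of $X$ is fragmentable if and only if this conclusion holds in $X\times Y$ for every weakly compactly generated space $Y$. As applications we get a $\sigma$-porous form of the Preiss--Phelps--Namioka theorem for every bornology and, under an additional set-theoretic assumption, a weak Asplund space in which the conclusion fails.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the line of the articles \cite{Z91} and \cite{Heisler}. In a weak Asplund space every continuous convex function is G\^ateaux differentiable outside a meager set, and the problem is how small this set really is. In a separable space it can be covered by countably many Lipschitz hypersurfaces \cite{Z79}. As a nonseparable substitute for such sets, Zaj\'\i\v cek \cite{Z91} introduced $\sigma$-cone supported sets (defined below; see also the survey \cite{Z05}). He proved that the exceptional set is $\sigma$-cone supported if the space is Asplund or has a strictly convex dual norm, and Heisler \cite{Heisler} did the same for subspaces of Asplund generated spaces. Both authors work with monotone operators.

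These results leave open whether the same is true in all G\^ateaux smooth spaces, which are weak Asplund by the theorem of Preiss, Phelps and Namioka \cite{PPN}, and, more generally, in which weak Asplund spaces it is true. The closest result known to us is due to Georgiev \cite{Georgiev}: in a G\^ateaux smooth space, a submonotone mapping is single-valued outside a set which is $\sigma$-cone porous in the sense of his paper.

We show that the answer is governed by weak$^*$ fragmentability of the dual ball. Zaj\'\i\v cek's conclusion holds in every space with this property, and these spaces form the \emph{largest} class in which it holds and which is stable under products with weakly compactly generated (WCG) spaces. The class contains all the spaces of \cite{Z91,Heisler,Georgiev}; see \cite[Chapter 5]{Fabian}. It also contains spaces with no G\^ateaux smooth norm \cite{Haydon}.

Our method comes from the work of C\'uth, Rmoutil and Zelen\'y \cite{CRZ}. They show that a set is not $\sigma$-porous by running a Baire type argument (Foran's lemma) in the separable space given by an elementary submodel, and they extract the sets needed for this by a kernel operator. Their reduction theorems do not apply here as they stand. The set of points of G\^ateaux non-differentiability need not be Borel \cite{HSZ}, and the direction of a supporting cone may lie outside the separable space. We overcome this with points that are generic over the submodel, which are introduced in Section~\ref{S:models}.

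In Section~\ref{S:kernel} we use the kernel operator to prove the positive result, Theorem~\ref{T:positive}. Section~\ref{S:converse} contains the converse and the main result of the paper, Theorem~\ref{T:main}. The last section is devoted to smooth spaces, to general bornologies (Theorem~\ref{T:beta}), and to counterexamples.

We now fix the notation. Banach spaces are real and nonzero, $\omega=\{0,1,\dots\}$, and $U(x,r)$ is the open ball. By $K_X$ we denote the closed unit ball of $X^*$ with the weak$^*$ topology. The set of points at which a function $f$ is not G\^ateaux differentiable is denoted by $N(f)$. For $x,v\in X$ with $\|v\|=1$, $c\in(0,1)$ and $r>0$, the open set
\[
U(x,r)\cap\{x+\lambda u\setsep \lambda>0,\ u\in U(v,c)\}
\]
is called a \emph{cone at $x$} in the direction $v$. A set $A\subset X$ is
\begin{itemize}
\item \emph{cone supported at $x$} if some cone at $x$ misses $A$,
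\item \emph{directionally porous at $x$} if $\limsup_{t\to0+}\dist(x+tv,A)/t>0$ for some $v\in X$,
\item \emph{porous at $x$} if $\limsup_{y\to x}\dist(y,A)/\|y-x\|>0$.
\end{itemize}
Each of these properties implies the next one. Each is a porosity-like relation $\P(x,A)$ in the sense of \cite{CRZ}: it passes to subsets of $A$ and to $\overline A$, and it depends only on the part of $A$ near $x$. A set is \emph{$\P$-porous} if it has the property at each of its points, and \emph{$\sigma$-$\P$-porous} if it is a countable union of such sets. Thus we speak of $\sigma$-cone supported, $\sigma$-directionally porous and $\sigma$-porous sets.

An \emph{operator} on an arbitrary set $D\subset X$ assigns to each $x\in D$ a nonempty set $T(x)\subset X^*$. We write $T(A)=\bigcup_{x\in A}T(x)$. The operator is \emph{submonotone} if for all $a\in D$ and $\eps>0$ there is $r>0$ such that
\begin{equation}\label{E:sub}
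\ip{x^*-y^*}{x-y}\ge-\eps\|x-y\|\qquad\text{for } x,y\in D\cap U(a,r),\ x^*\in T(x),\ y^*\in T(y).
\end{equation}
Monotone operators are submonotone. In particular, so is the subdifferential $\partial f$ of a continuous convex function $f$, and $N(f)$ is exactly the set where $\partial f$ is multivalued.

\section{Elementary submodels}\label{S:models}

The aim of this section is to express non-fragmentability in terms of elementary submodels. For an introduction to their use in Banach spaces see \cite{Cuth}.

\begin{convention}
We fix a regular cardinal $\theta$ so large that $H(\theta)$ contains all objects under discussion. A \emph{model} is a countable elementary submodel $M$ of $(H(\theta),\in)$. A space is said to belong to $M$ if it does so together with its structure.
\end{convention}

We use the following standard facts. Every countable subset of $H(\theta)$ is contained in a model, and the union of an increasing sequence of models is a model. If a statement with parameters in $M$ has a witness, then it has one in $M$; in particular, objects defined from finitely many elements of $M$ belong to $M$. Countable elements of $M$ are subsets of $M$. If $W\in M$ is a Banach space, then $W_M=\overline{W\cap M}$ is a closed separable subspace of $W$.

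\begin{definition}
A family $\mathcal S$ of subsets of a topological space $K$ is \emph{fragmenting} if every nonempty $A\subset K$ has a nonempty relatively open subset contained in a member of $\mathcal S$. The space $K$ is \emph{fragmentable} if there is a metric on $K$ such that, for each $\eps>0$, the sets of diameter less than $\eps$ form a fragmenting family.
\end{definition}

The next observation goes back to Ribarska \cite{Rib87}.

\begin{lemma}\label{L:partitions}
Let $\Q_0=\{K\}$, and let $\Q_{k+1}$ be obtained by replacing each $Q\in\Q_k$ with a fragmenting partition of the subspace $Q$. Then each $\Q_k$ is fragmenting. If any two points of $K$ are separated by some $\Q_k$, then $K$ is fragmentable.
\end{lemma}

\begin{proof}
The first assertion follows by passing $k$ times to a relatively open subset. For the second, let the distance of two distinct points be $2^{-k}$, where $\Q_k$ is the first partition separating them.
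\end{proof}

\begin{definition}
Let $M$ be a model and $K\in M$ a topological space. A point $p\in K$ is \emph{$M$-generic} if for every family $\V\in M$ of open subsets of $K$ with $p\in\bigcup\V$ there is $V\in\V\cap M$ with $p\in V$. By $[p]_M$ we denote the intersection of all closed subsets of $K$ which belong to $M$ and contain $p$.
\end{definition}

The name is borrowed from the generic conditions of proper forcing. The following proposition is related to the game characterization of fragmentability by Kenderov and Moors \cite{KM}.

\begin{proposition}\label{P:generic}
Let $K$ be a non-fragmentable space and $a\in H(\theta)$. Then there are a model $M$ containing $K$ and $a$, and an $M$-generic point $p\in K$ such that $[p]_M\ne\{p\}$.
\end{proposition}

\begin{proof}
We construct partitions $\Q_k$ as in Lemma~\ref{L:partitions}. To each $Q\in\Q_k$ we attach a model $M^k_Q$ and an enumeration $(\V^k_{Q,j})_{j\in\omega}$ of all families of open subsets of $K$ that belong to $M^k_Q$. Let $M^0_K$ be any model containing $K$ and $a$. Fix a surjection $k\mapsto(i(k),j(k))$ of $\omega$ onto $\omega^2$ with $i(k)\le k$.

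Given $Q\in\Q_k$, let $Q'$ be the member of $\Q_{i(k)}$ containing $Q$, and well-order the family $\V=\V^{i(k)}_{Q',j(k)}$ as $(V_\xi)_{\xi<\alpha}$. Split $Q$ into the nonempty sets among
\[
Q\cap V_\xi\setminus\bigcup_{\zeta<\xi}V_\zeta\quad(\xi<\alpha)\qquad\text{and}\qquad Q\setminus\bigcup\V .
\]
This partition of $Q$ is fragmenting: if $A\subset Q$ meets $\bigcup\V$, intersect $A$ with the first $V_\xi$ that it meets. To each piece attach a model which includes $M_Q^k$ as a subset and, for the piece with index $\xi$, has $V_\xi$ as an element.

By Lemma~\ref{L:partitions} there are points $p\neq q$ which lie in the same member $Q_k$ of $\Q_k$ for every $k$. Put $M=\bigcup_kM^k_{Q_k}$. Every family $\V\in M$ of open sets is used to split some $Q_k$. Hence, if $p$ or $q$ lies in $\bigcup\V$, then both lie in one set $V\in\V\cap M$. In particular, $p$ is $M$-generic. If $L\in M$ is closed and $q\notin L$, the choice $\V=\{K\setminus L\}$ gives $p\notin L$. Thus $q\in[p]_M$.
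\end{proof}

\section{Kernels and submonotone operators}\label{S:kernel}

We begin with the first step of the construction of a Foran scheme in \cite[Section 3]{CRZ}. This step needs no assumption on the descriptive class of the set.

\begin{lemma}\label{L:kernel}
Let $\P$ be a porosity-like relation on $X$ and let $A\subset X$ be non-$\sigma$-$\P$-porous. Then there are nonempty sets $H_1\subset H_0\subset A$ such that
\begin{itemize}
\item[(i)] $H_0$ is $\P$-porous at no point of $H_1$,
\item[(ii)] $H_1\cap O$ is non-$\sigma$-$\P$-porous for every open set $O$ meeting $H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the family of open sets $O$ for which $A\cap O$ is $\sigma$-$\P$-porous, and let $H_0=A\setminus\bigcup\mathcal O$ be the kernel of $A$. The family $\mathcal O$ has a $\sigma$-discrete open refinement with the same union, and the union of a discrete family of $\P$-porous sets is $\P$-porous. Hence $A\setminus H_0$ is $\sigma$-$\P$-porous, and so $H_0\ne\emptyset$. Put $H_1=\{x\in H_0\setsep\neg\P(x,H_0)\}$. Then $H_0\setminus H_1$ is $\P$-porous, so $A\setminus H_1$ is $\sigma$-$\P$-porous. An open set meeting $H_0$ is not in $\mathcal O$, and (ii) follows.
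\end{proof}

\begin{setting}\label{Set:T}
Let $T$ be a submonotone operator on $D\subset X$ with $T(D)\subset K_X$. For $x\in D$ put
\[
\wT(x)=\bigcap_{r>0}\overline{T(D\cap U(x,r))}^{\,w^*},
\]
and let $\eT(x)$ be the set of extreme points of the weak$^*$ closed convex hull of $\wT(x)$.
\end{setting}

Clearly $T(x)\subset\wT(x)$. The operator $\wT$ is submonotone, because the duality pairing is continuous on $K_X\times X$. By compactness, if a weak$^*$ open set contains $\wT(x)$, then it contains $\wT(y)$ for all $y\in D$ near $x$. By the theorems of Krein--Milman and Milman, $\emptyset\ne\eT(x)\subset\wT(x)$, and $\eT(x)$ is a singleton only if $\wT(x)$ is.

Monotonicity controls an operator only with respect to half-spaces. We pass to arbitrary open sets by the argument of Choquet's lemma on slices at extreme points.

\begin{lemma}\label{L:cone}
Let $x\in D$, $x^*\in\eT(x)$, and let $V$ be a weak$^*$ open set containing $x^*$. Then there is a cone $\Lambda$ at $x$ such that $\wT(D\cap\Lambda)\subset V$.
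\end{lemma}

\begin{proof}
The set $L=\wT(x)\setminus V$ is weak$^*$ compact. If $x^*$ belonged to the weak$^*$ closed convex hull of $L$, it would be an extreme point of this hull, and Milman's theorem would give $x^*\in L$. So there are a unit vector $v\in X$, $a\in\er$ and $\eps\in(0,1)$ such that
\[
\ip{x^*}{v}>a+4\eps\qquad\text{and}\qquad\ip{y^*}{v}<a\quad\text{for all }y^*\in L .
\]
The open set $O=V\cup\{y^*\setsep\ip{y^*}{v}<a\}$ contains $\wT(x)$. Choose $r>0$ such that $\wT(D\cap U(x,r))\subset O$ and such that $\wT$ satisfies \eqref{E:sub} on $U(x,r)$.

Let $y=x+\lambda u\in D\cap U(x,r)$, where $\lambda>0$ and $\|u-v\|<\eps$, and let $y^*\in\wT(y)$. Then $\ip{y^*-x^*}{u}\ge-\eps\|u\|\ge-2\eps$. Since $\|y^*-x^*\|\le2$, we get $\ip{y^*-x^*}{v}\ge-4\eps$. Thus $\ip{y^*}{v}>a$, and $y^*\in O$ yields $y^*\in V$.
\end{proof}

\begin{proposition}\label{P:homogeneous}
Let $\P$ be one of the three relations from the Introduction and let $\mathcal S$ be a fragmenting family in $K_X$. Then every non-$\sigma$-$\P$-porous set $A\subset D$ has a non-$\sigma$-$\P$-porous subset $H$ such that $\eT(H)$ is contained in a member of $\mathcal S$.
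\end{proposition}

\begin{proof}
Take $H_0,H_1$ from Lemma~\ref{L:kernel}. There are a weak$^*$ open set $V$ and $S\in\mathcal S$ with $\emptyset\ne V\cap\eT(H_1)\subset S$. Choose $x\in H_1$ and $x^*\in V\cap\eT(x)$, and let $\Lambda$ be the cone from Lemma~\ref{L:cone}. The set $H_0$ is not $\P$-porous at $x$, hence not cone supported at $x$. So $\Lambda$ meets $H_0$, and $H=H_1\cap\Lambda$ is non-$\sigma$-$\P$-porous. Finally, $\eT(H)\subset V\cap\eT(H_1)\subset S$.
\end{proof}

\begin{theorem}\label{T:positive}
Let $K_X$ be fragmentable and let $T$ be a submonotone operator on a set $D\subset X$. Then the set of points at which $T$ is multivalued is $\sigma$-cone supported.
\end{theorem}

\begin{proof}
For $n\ge1$ consider the operator $x\mapsto K_X\cap\frac1nT(x)$, defined where this set is nonempty. It is submonotone, and if $T$ is multivalued at $x$, then so is one of these operators. Hence we may work in Setting~\ref{Set:T}.

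Fix a metric witnessing that $K_X$ is fragmentable. Let $A_m$, $m\ge1$, be the set of $x\in D$ for which $\eT(x)$ has diameter greater than $1/m$ in this metric. Each point at which $T$ is multivalued belongs to some $A_m$. If $A_m$ were not $\sigma$-cone supported, Proposition~\ref{P:homogeneous} would give a nonempty $H\subset A_m$ with $\eT(H)$ of diameter less than $1/m$. This contradicts the definition of $A_m$.
\end{proof}

\section{Directional porosity and fragmentability}\label{S:converse}

We first give a criterion for the set $N(f)$ of a maximum function $f$ to be large. We then verify it at the generic points provided by Proposition~\ref{P:generic}.

\begin{setting}\label{Set:max}
Let $R$ be a nonempty compact Hausdorff space, $W$ a Banach space, and $J\colon W\to C(R)$ a linear operator with $\|J\|\le1$. For $w\in W$ and $s\in R$ put
\[
f(w)=\max_RJw,\qquad\Delta(w,s)=f(w)-Jw(s),\qquad\Max(w)=\{s\in R\setsep\Delta(w,s)=0\}.
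\]
\end{setting}

The function $f$ is continuous and sublinear, $\Delta\ge0$ is continuous and $2$-Lipschitz in $w$, and $\Max$ is upper semicontinuous. We shall use the classical formula
\begin{equation}\label{E:Danskin}
\lim_{t\to0+}\frac{f(w+tv)-f(w)}t=\max_{\Max(w)}Jv .
\end{equation}
It holds because the quotient lies between $\max_{\Max(w)}Jv$ and $\max_{\Max(w+tv)}Jv$. In particular, $w\in N(f)$ as soon as some $Jv$ is nonconstant on $\Max(w)$.

Suppose that a model $M$ contains $R,W,J$ and that $r\in R$. Then
\begin{equation}\label{E:constant}
Jw\text{ is constant on }[r]_M\text{ for every }w\in W_M .
\end{equation}
Indeed, for $w\in W\cap M$ the preimages under $Jw$ of closed intervals with rational endpoints are closed sets in $M$. The general case follows by continuity.

\begin{proposition}\label{P:criterion}
Let a model $M$ contain $R,W,J$, and let $r\in R$ be $M$-generic. Put $S=[r]_M$ and $W_0=\{w\in W_M\setsep\Delta(w,r)=0\}$. Assume that
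\begin{itemize}
\item[(a)] $\dist(w,W_0)\le\Delta(w,r)$ for every $w\in W\cap M$,
\item[(b)] $\Max(w_*)=S$ for some $w_*\in W_M$.
\end{itemize}
Then $W_0$ is not covered by any sequence $(F_n)_{n\in\omega}\in M$ of directionally porous subsets of $W$.
\end{proposition}

\begin{proof}
Suppose that $(F_n)$ is such a cover. The set $W_0$ is closed and nonempty, and by \eqref{E:constant} we have $S\subset\Max(w)$ for $w\in W_0$. Put $G=\{w\in W_0\setsep\Max(w)=S\}$. By (b), $G$ is the intersection of the relatively open sets
\[
\{w\in W_0\setsep\Delta(w_*,s)<1/k\text{ for all }s\in\Max(w)\},\qquad k\ge1 .
\]
Moreover, $G$ is dense in $W_0$, since $\Max(w+tw_*)=\Max(w)\cap\Max(w_*)=S$ for $w\in W_0$ and $t>0$. By the Baire theorem there is a set $F=F_n\in M$ such that $F\cap G$ is dense in a nonempty relatively open subset of $W_0$. Hence we can find $a\in W\cap M$ and a rational $\eta>0$ such that, with $U=U(a,\eta)\in M$,
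\begin{equation}\label{E:dense}
W_0\cap U\ne\emptyset\qquad\text{and}\qquad W_0\cap U(a,5\eta)\subset\overline{F\cap G}.
\end{equation}

Let $w\in U\cap M$. Since $W_0$ meets $U$ and $\Delta(\cdot,r)$ is $2$-Lipschitz, $\Delta(w,r)<4\eta$. By (a), the distance from $w$ to $W_0$ therefore equals its distance to $W_0\cap U(a,5\eta)$. So \eqref{E:dense} and (a) give
\begin{equation}\label{E:inM}
\dist(w,F)\le\Delta(w,r)\qquad\text{for all }w\in U\cap M .
\end{equation}

Now we transfer this estimate from $M$ to the whole space. For $w\in U$ consider the open set $O_w=\{s\in R\setsep\Delta(w,s)<\dist(w,F)\}$. The family $\V=\{O_w\setsep w\in U\}$ belongs to $M$. By elementarity, each member of $\V\cap M$ has the form $O_w$ with $w\in U\cap M$, so it misses $r$ by \eqref{E:inM}. As $r$ is $M$-generic, $r$ lies in the closed set $R\setminus\bigcup\V$. This set belongs to $M$, so it contains $S$. In other words,
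\begin{equation}\label{E:everywhere}
\dist(w,F)\le\Delta(w,s)\qquad\text{for all }w\in U\text{ and }s\in S .
\end{equation}

By \eqref{E:dense} there is $w_0\in F\cap G\cap U$. Let $v\in W$ be arbitrary and let $s$ be a point at which $Jv$ attains its maximum over $S=\Max(w_0)$. By \eqref{E:everywhere} and \eqref{E:Danskin},
\[
\dist(w_0+tv,F)\le f(w_0+tv)-f(w_0)-t\,Jv(s)=o(t)\qquad\text{as }t\to0+ .
\]
Thus $F$ is not directionally porous at its point $w_0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:converse}
If $K_X$ is not fragmentable, then there are a WCG space $Y$ and a continuous sublinear function $f$ on $X\times Y$ such that $N(f)$ is not $\sigma$-directionally porous.
\end{proposition}

\begin{proof}
Write $K=K_X$. Let $\Gamma$ be the set of all closed subsets of $K$ with the discrete topology, let $\Gamma\cup\{\infty\}$ be its one-point compactification, and put $E=(\Gamma\cup\{\infty\})^\omega$. This is a countable product of Eberlein compacta, hence an Eberlein compact, and so $Y=C(E)$ is WCG \cite{AL}. The set
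\[
R=\{(u,e)\in K\times E\setsep u\in e_n\text{ for all }n\text{ with }e_n\ne\infty\}
\]
is closed in $K\times E$, because the points of $\Gamma$ are isolated. Equip $W=X\times Y$ with the norm $\|x\|+\|y\|$, put
\[
J(x,y)(u,e)=\ip ux+y(e),
\]
and let $f$ be as in Setting~\ref{Set:max}.

Suppose that $N(f)=\bigcup_nF_n$ with each $F_n$ directionally porous. Proposition~\ref{P:generic} gives a model $M$ containing $K,E,R,W,J$ and the sequence $(F_n)$, and an $M$-generic point $p\in K$ with $[p]_M\ne\{p\}$. Let $e=(e_n)\in\Gamma^\omega$ enumerate the closed subsets of $K$ which belong to $M$ and contain $p$. Put $r=(p,e)\in R$ and
\[
I_k=\{e'\in E\setsep e'_n=e_n\text{ for }n<k\},\qquad R_k=R\cap(K\times I_k)\qquad(k\in\omega).
\]
These sets belong to $M$. The sets $I_k$ are clopen and form a neighbourhood base at $e$, and $\bigcap_kR_k=[p]_M\times\{e\}$. We verify the assumptions of Proposition~\ref{P:criterion}.

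\emph{The point $r$ is $M$-generic.} Let $\V\in M$ be a family of open subsets of $R$ with $r\in\bigcup\V$. For a suitable $k$, the point $p$ is covered by the family
\[
\{V\subset K\text{ open}\setsep R\cap(V\times I_k)\subset O\text{ for some }O\in\V\}\in M .
\]
So $p$ lies in a member $V\in M$ of this family. By elementarity, the corresponding $O$ can be found in $\V\cap M$, and then $r\in O$.

\emph{The set $S=[r]_M$ equals $[p]_M\times\{e\}$.} The inclusion ``$\subset$'' holds since $S\subset R_k$ for each $k$. Conversely, let $u\in[p]_M$ and let $Z\in M$ be a closed subset of $R$ containing $r$. The projection of $Z\cap R_k$ to $K$ is closed, belongs to $M$ and contains $p$. Hence it contains $u$. So $Z$ meets $\{u\}\times I_k$ for every $k$, and therefore $(u,e)\in Z$.

\emph{Condition} (b) holds with $w_*=\bigl(0,\sum_k2^{-k}\mathbf 1_{I_k}\bigr)\in W_M$.

\emph{Condition} (a). Let $w=(x,y)\in W\cap M$ and put $m_k=\max_{R_k}Jw$. Then $m_0=f(w)$. By compactness and \eqref{E:constant}, the numbers $m_k$ decrease to $\max_SJw=Jw(r)$. Put
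\[
h=\sum_{k\ge1}(m_{k-1}-m_k)\mathbf 1_{I_k}.
\]
Then $(0,h)\in W_M$ and $\|h\|=\Delta(w,r)$. On $R_k\setminus R_{k+1}$ we have $J(x,y+h)\le m_k+(m_0-m_k)=m_0$, while on $S$ we have $J(x,y+h)=m_0$. Hence $(x,y+h)\in W_0$, which proves (a).

Finally, $[p]_M$ contains two distinct functionals, so $J(x,0)$ is nonconstant on $S$ for some $x\in X$. Since $S\subset\Max(w)$ for $w\in W_0$, we get $W_0\subset N(f)=\bigcup_nF_n$. This contradicts Proposition~\ref{P:criterion}.
\end{proof}

\begin{theorem}\label{T:main}
For a Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] The dual ball $K_X$ is fragmentable.
\item[(ii)] For every WCG space $Y$, every submonotone operator on a subset of $X\times Y$ is single-valued outside a $\sigma$-cone supported set.
\item[(iii)] For every WCG space $Y$, every continuous convex function on $X\times Y$ is G\^ateaux differentiable outside a $\sigma$-cone supported set.
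\item[(iv)] For every WCG space $Y$, every continuous convex function on $X\times Y$ is G\^ateaux differentiable outside a $\sigma$-directionally porous set.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i) and let $Y$ be WCG. Then $Y$ has an equivalent G\^ateaux smooth norm \cite{AL}, so $K_Y$ is fragmentable \cite{Rib92}. For the norm $\|x\|+\|y\|$ we have $K_{X\times Y}=K_X\times K_Y$, and this space is fragmented by the maximum of the two metrics. Thus (ii) follows from Theorem~\ref{T:positive}. Applying (ii) to $\partial f$ gives (iii). The implication (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(i) is Proposition~\ref{P:converse}.
\end{proof}

\section{Applications}

A \emph{bump} is a nonzero real function with bounded support. If $X$ has an equivalent G\^ateaux smooth norm, or just a Lipschitz G\^ateaux smooth bump, then $K_X$ is fragmentable (\cite{Rib92}, \cite{Fosgerau}; this also follows from Lemma~\ref{L:bump} below). A continuous approximately convex function in the sense of \cite{NLT} is locally Lipschitz \cite{NLT}, and its Clarke subdifferential is submonotone \cite{DG}. Such a function is G\^ateaux differentiable wherever this subdifferential is a singleton. Hence Theorem~\ref{T:positive} has the following consequence.

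\begin{cor}\label{C:smooth}
Let $X$ have an equivalent G\^ateaux smooth norm or a Lipschitz G\^ateaux smooth bump. Then every monotone operator on a subset of $X$ is single-valued outside a $\sigma$-cone supported set. Every continuous convex, or approximately convex, function on an open convex subset of $X$ is G\^ateaux differentiable outside a $\sigma$-cone supported set.
\end{cor}

\begin{definition}
A \emph{bornology} is a family $\beta$ of bounded symmetric sets covering $X$. A function $f$ is \emph{$\beta$-differentiable} at $x$ if there is $x^*\in X^*$ such that $\sup_{h\in B}|f(x+th)-f(x)-t\ip{x^*}h|=o(t)$ as $t\to0$, for each $B\in\beta$. The topology on $X^*$ of uniform convergence on the members of $\beta$ is denoted by $\tau_\beta$.
\end{definition}

For a $\beta$-smooth norm, the next theorem is known from \cite{PPN} with a meager exceptional set. Georgiev \cite{Georgiev} obtained a $\sigma$-uniformly porous exceptional set for convex functions when the bump is \emph{uniformly} $\beta$-differentiable. We assume no uniformity.

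\begin{theorem}\label{T:beta}
Let $X$ have a Lipschitz $\beta$-differentiable bump. Then every locally bounded submonotone operator on a set $D\subset X$ is single-valued and norm-to-$\tau_\beta$ upper semicontinuous at all points of $D$ outside a $\sigma$-porous set. In particular, every continuous convex function on an open convex subset of $X$ is $\beta$-differentiable outside a $\sigma$-porous set.
\end{theorem}

The proof rests on a lemma whose argument adapts those of \cite{BP,PPN,Rib92,Fosgerau}.

\begin{lemma}\label{L:bump}
Let $X$ have a Lipschitz $\beta$-differentiable bump. Then there are partitions $\Q_k$ of $K_X$ as in Lemma~\ref{L:partitions} such that, for every decreasing sequence of sets $Q_k\in\Q_k$ and every $B\in\beta$,
\[
\lim_{k\to\infty}\sup\{\ip{x^*-y^*}h\setsep x^*,y^*\in Q_k,\ h\in B\}=0 .
\]
\end{lemma}

\begin{proof}
Translate and rescale the bump and compose it with a suitable smooth function. This gives a Lipschitz $\beta$-differentiable $\psi\colon X\to[0,1]$ which vanishes near $0$ and equals $1$ outside $U(0,1)$. The sum $\varphi_0(x)=2\sum_{j\ge1}\psi(x/j)$ is locally finite, and $\varphi_0(x)\ge2\|x\|-2$. Put $\eps_k=4^{-k}/2$.

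Each member of $\Q_k$ will carry a function $g\ge\varphi_0$, and the set $K_X\in\Q_0$ carries $\varphi_0$. Let $Q\in\Q_k$ carry $g$. For a nonempty $A\subset Q$ the number $m=\inf\{(g-x^*)(x)\setsep x\in X,\ x^*\in A\}$ is finite. So there is $z\in X$ for which the relatively open subset
\[
A'=\{x^*\in A\setsep(g-x^*)(z)<m+\eps_k\}
\]
of $A$ is nonempty. Starting with $A=Q$, remove $A'$ from $A$ and repeat transfinitely until nothing is left. The removed sets form a fragmenting partition of $Q$. To the piece $A'$ we attach the point $z$ and the function $g+4^{-k}\psi(2^k(\,\cdot-z))$.

Now let $Q_k\in\Q_k$ decrease. Let $\varphi_k$ be the function attached to $Q_k$ and $z_k$ the point attached to $Q_{k+1}$. Then
\begin{equation}\label{E:almost}
(\varphi_k-x^*)(z_k)<\inf_X(\varphi_k-x^*)+\eps_k\qquad\text{for }x^*\in Q_{k+1}.
\end{equation}
Take $x^*\in Q_{k+2}$. Using \eqref{E:almost} twice, and $\varphi_{k+1}(z_k)=\varphi_k(z_k)$, we get
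\[
(\varphi_{k+1}-x^*)(z_{k+1})<(\varphi_k-x^*)(z_k)+\eps_{k+1}<(\varphi_k-x^*)(z_{k+1})+\eps_k+\eps_{k+1}.
\]
Thus $\psi(2^k(z_{k+1}-z_k))<1$, and so $\|z_{k+1}-z_k\|<2^{-k}$. Let $z=\lim z_k$ and $\varphi=\lim\varphi_k$. Both the supremum norms and the Lipschitz constants of $\varphi_{k+1}-\varphi_k$ are summable, so $\varphi$ is continuous and $\beta$-differentiable. Put
\[
\eta_k=\eps_k+\sup_X(\varphi-\varphi_k)+|\varphi(z)-\varphi(z_k)|+\|z-z_k\| .
\]
Then $\eta_k\to0$, and \eqref{E:almost} gives $(\varphi-x^*)(z)\le\inf_X(\varphi-x^*)+\eta_k$ for $x^*\in Q_{k+1}$. Hence, for $x^*,y^*\in Q_{k+1}$, $h\in B$ and $t>0$,
\[
\ip{x^*-y^*}h\le\frac{\varphi(z+th)+\varphi(z-th)-2\varphi(z)+2\eta_k}t .
\]
Take the supremum, let $k\to\infty$, and then let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:beta}]
The set $D$ is a countable union of relatively open sets on which the operator $T$ is bounded. So we may work in Setting~\ref{Set:T}. Take the partitions $\Q_k$ from Lemma~\ref{L:bump}. Let $G_k$ be the set of points $x$ that belong to some $H\subset D$ such that $H$ is not porous at $x$ and $\eT(H)$ lies in one member of $\Q_k$. Then $D\setminus G_k$ is $\sigma$-porous. Otherwise Proposition~\ref{P:homogeneous} would give a non-$\sigma$-porous $H\subset D\setminus G_k$ with $\eT(H)$ in one member of $\Q_k$, and any point of $H$ at which $H$ is not porous would be in $G_k$.

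Fix $x\in\bigcap_kG_k$, with witnesses $H_k$ and $Q_k\in\Q_k$. Each $Q_k$ contains $\eT(x)$, so these sets decrease. By Lemma~\ref{L:bump}, $\eT(x)=\wT(x)=\{x^*\}$ for some $x^*$.

Suppose that $T$ is not upper semicontinuous at $x$. Then there are $B\in\beta$, $\eps>0$, points $z_j\in D\setminus\{x\}$ tending to $x$, $z_j^*\in T(z_j)$ and $h_j\in B$ with $\ip{z_j^*-x^*}{h_j}\ge\eps$. Fix $k$ for which the supremum in Lemma~\ref{L:bump} is less than $\eps/2$, and put $t_j=\|z_j-x\|$. As $H_k$ is not porous at $x$, there are $y_j\in H_k$ with $\|y_j-z_j-t_jh_j\|=o(t_j)$. Choose $y_j^*\in\eT(y_j)\subset Q_k$. Submonotonicity of $\wT$ gives $\liminf_j\ip{y_j^*-z_j^*}{h_j}\ge0$. Hence $\ip{y_j^*-x^*}{h_j}>\eps/2$ for large $j$, contrary to the choice of $k$.

For the last assertion apply this to $T=\partial f$, and use
\[
0\le f(x+th)-f(x)-t\ip{x^*}h\le t\ip{z^*-x^*}h\qquad\text{for }z^*\in\partial f(x+th).\qedhere
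\]
\end{proof}

\begin{remark}
If $X$ has a Lipschitz G\^ateaux smooth bump, then Theorem~\ref{T:positive} also holds under the following pointwise, directional form of submonotonicity. For all $x\in D$, $x^*\in T(x)$ and unit vectors $v$,
\[
\liminf\frac{\ip{y^*-x^*}{y-x}}{\|y-x\|}\ge0\qquad\text{as } y\to x,\ \frac{y-x}{\|y-x\|}\to v,\ y^*\in T(y).
\]
Indeed, as before we may assume $T(D)\subset K_X$. Take the partitions from Lemma~\ref{L:bump}. Let $A\subset D$ be a set which is not $\sigma$-cone supported and satisfies $T(A)\subset Q\in\Q_k$, and take $H_0,H_1$ from Lemma~\ref{L:kernel}. Let $Q'$ be the first piece removed from $Q$ that meets $T(H_1)$. Then $Q'\cap T(H_1)=V\cap T(H_1)$ for a set of the form $V=\{y^*\setsep\ip{y^*}z>a\}$. Choose $x\in H_1$ with $T(x)\cap V\ne\emptyset$. By the inequality above, $T$ maps some cone at $x$ in the direction of $z$ (any cone, if $z=0$) into $V$. The part of $H_1$ in this cone is not $\sigma$-cone supported and is mapped into $Q'$. By induction, for each $k$ the points $x$ for which $T(x)$ meets two members of $\Q_k$ form a $\sigma$-cone supported set. It remains to note that the partitions separate points.
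\end{remark}

We turn to negative results. For the following $C(K)$ spaces the factor $Y$ in Theorem~\ref{T:main} is not needed.

\begin{proposition}\label{P:CK}
Let $K$ be a perfectly normal compact space and let $f(w)=\max_Kw$ for $w\in C(K)$. Then $N(f)$ is $\sigma$-directionally porous if and only if $K$ is metrizable.
\end{proposition}

\begin{proof}
If $K$ is metrizable, then so is the dual ball of $C(K)$, and Theorem~\ref{T:positive} applies. Let $K$ be nonmetrizable and suppose that $N(f)=\bigcup_nF_n$ with each $F_n$ directionally porous. Use Setting~\ref{Set:max} with $R=K$, $W=C(K)$ and $J$ the identity, and let $M$ be a model containing these objects and $(F_n)$.

Since $K$ is hereditarily Lindel\"of, every family $\V\in M$ of open sets has a countable subfamily in $M$ with the same union. So every point of $K$ is $M$-generic. The countably many functions in $W\cap M$ fail to separate some two points $r\ne r'$. Let $(Z_n)$ enumerate the closed sets in $M$ containing $r$. Each $Z_n$ is the zero set of a function $g_n\in W\cap M$ with $0\le g_n\le1$. Hence $r'\in[r]_M$, and so $W_0\subset N(f)$.

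Condition (b) of Proposition~\ref{P:criterion} holds with $w_*=-\sum_n2^{-n}g_n$. For $w\in W\cap M$, the function $\min(w,w(r))$ is a uniform limit of functions $\min(w,q)\in M$ with $q$ rational. It thus belongs to $W_0$, and its distance from $w$ is $\Delta(w,r)$. So (a) holds too, and Proposition~\ref{P:criterion} gives a contradiction.
\end{proof}

Kenderov, Moors and Sciffer \cite{KMS} work under the following additional set-theoretic assumption.
\begin{itemize}
\item[(A)] There is an uncountable $A\subset[0,1]$ such that every continuous mapping from a Baire metric space into $A$ is constant on some nonempty open set.
\end{itemize}
They construct from it a Banach space whose dual, in the weak$^*$ topology, belongs to Stegall's class but is not fragmentable.

\begin{cor}
Under {\rm(A)} there are a weak Asplund space and a continuous convex function $f$ on it such that $N(f)$ is not $\sigma$-directionally porous. In particular, $N(f)$ is not $\sigma$-cone supported.
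\end{cor}

\begin{proof}
Let $X$ be the space of \cite{KMS}. Then $K_X$ is not fragmentable, since $X^*$ is a countable union of closed sets homeomorphic to $K_X$. Take $Y$ and $f$ from Proposition~\ref{P:converse}. Stegall's class contains the weak$^*$ duals of WCG spaces and is stable under finite products, and a space whose weak$^*$ dual belongs to it is weak Asplund \cite{Fabian}. Hence $X\times Y$ is weak Asplund.
\end{proof}

Our results do not decide the following.

\begin{question}
Can the factor $Y$ be omitted in Theorem~\ref{T:main}\,{\rm(iii)}? Is $N(f)$ at least $\sigma$-porous for every continuous convex function $f$ on a weak Asplund space?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} D. Amir and J. Lindenstrauss. The structure of weakly compact sets in Banach spaces. {\em Ann. of Math.}, 88:35--46, 1968.

\bibitem{BP} J. M. Borwein and D. Preiss. A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. {\em Trans. Amer. Math. Soc.}, 303:517--527, 1987.

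\bibitem{Cuth} M. C\'uth. Separable reduction theorems by the method of elementary submodels. {\em Fund. Math.}, 219:191--222, 2012.

\bibitem{CRZ} M. C\'uth, M. Rmoutil, and M. Zelen\'y. On separable determination of $\sigma$-$\mathbf P$-porous sets in Banach spaces. arXiv:1309.2174, 2013.

\bibitem{DG} A. Daniilidis and P. Georgiev. Approximate convexity and submonotonicity. {\em J. Math. Anal. Appl.}, 291:292--301, 2004.

\bibitem{Fabian} M. Fabian. {\em G\^ateaux differentiability of convex functions and topology. Weak Asplund spaces}. Wiley, New York, 1997.

\bibitem{Fosgerau} M. Fosgerau. PhD thesis, University College London, 1992.

\bibitem{Georgiev} P. G. Georgiev. Porosity and differentiability in smooth Banach spaces. {\em Proc. Amer. Math. Soc.}, 133:1621--1628, 2005.

\bibitem{Haydon} R. Haydon. A counterexample to several questions about scattered compact spaces. {\em Bull. London Math. Soc.}, 22:261--268, 1990.

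\bibitem{Heisler} M. Heisler. Singlevaluedness of monotone operators on subspaces of GSG spaces. {\em Comment. Math. Univ. Carolin.}, 37:255--261, 1996.

\bibitem{HSZ} P. Holick\'y, M. \v Sm\'\i dek, and L. Zaj\'\i\v cek. Convex functions with non-Borel set of G\^ateaux differentiability points. {\em Comment. Math. Univ. Carolin.}, 39:469--482, 1998.

\bibitem{KM} P. S. Kenderov and W. B. Moors. Game characterization of fragmentability of topological spaces. In {\em Mathematics and Education in Mathematics}, pages 8--18, 1996.

\bibitem{KMS} P. S. Kenderov, W. B. Moors, and S. Sciffer. A weak Asplund space whose dual is not weak$^*$ fragmentable. {\em Proc. Amer. Math. Soc.}, 129:3741--3747, 2001.

\bibitem{NLT} H. V. Ngai, D. T. Luc, and M. Th\'era. Approximate convex functions. {\em J. Nonlinear Convex Anal.}, 1:155--176, 2000.

\bibitem{PPN} D. Preiss, R. R. Phelps, and I. Namioka. Smooth Banach spaces, weak Asplund spaces and monotone or usco mappings. {\em Israel J. Math.}, 72:257--279, 1990.

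\bibitem{Rib87} N. K. Ribarska. Internal characterization of fragmentable spaces. {\em Mathematika}, 34:243--257, 1987.

\bibitem{Rib92} N. K. Ribarska. The dual of a G\^ateaux smooth Banach space is weak star fragmentable. {\em Proc. Amer. Math. Soc.}, 114:1003--1008, 1992.

\bibitem{Z79} L. Zaj\'\i\v cek. On the differentiation of convex functions in finite and infinite dimensional spaces. {\em Czechoslovak Math. J.}, 29:340--348, 1979.

\bibitem{Z91} L. Zaj\'\i\v cek. Smallness of sets of nondifferentiability of convex functions in non-separable Banach spaces. {\em Czechoslovak Math. J.}, 41:288--296, 1991.

\bibitem{Z05} L. Zaj\'\i\v cek. On $\sigma$-porous sets in abstract spaces. {\em Abstr. Appl. Anal.}, 2005(5):509--534, 2005.

\end{thebibliography}
\end{document}
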